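\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Second term in the 2D fermionic Hardy inequality]
{The second term in the 2D critical fermionic Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

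\begin{document}

\begin{abstract}
Let $\kappa_N^{(2)}$ be the best constant in the inequality
$\sum_i-\Delta_i\ge\kappa_N^{(2)}\sum_{i<j}|x_i-x_j|^{-2}$ for $N$ spinless
fermions in the plane. Schulz and Visconti recently proved that
$(\log N)\kappa_N^{(2)}\to4$. We find the next term and, up to a power of
$\log\log N$, the size of the one after it. For large $N$,
\[
 \frac{c}{\log N}\le\frac1{\kappa_N^{(2)}}-\frac{\log N+A}{4}
 \le C\,\frac{(\log\log N)^3}{\log N}.
\]
Here $A\in(0.27,0.58)$ is the sharp constant in an inequality for the
logarithmic Laplacian. The upper bound uses a random dyadic tiling adapted to
the particles and an expansion around the Fermi sea in each tile. The lower
bound uses a Fermi sea with localized pair excitations.
\end{abstract}

\maketitle
\tableofcontents

\section{Fermionic Hardy Inequality}

For an antisymmetric function $\Psi$ of $N\ge2$ points $X=(x_1,\dots,x_N)$ in
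the plane, put
\[
 T[\Psi]=\sum_{i=1}^N\int|\nabla_i\Psi|^2\dd X,\qquad
 V(X)=\sum_{i<j}|x_i-x_j|^{-2}.
\]
This paper concerns the large-$N$ behavior of
\[
 \kappa_N^{(2)}=\inf_{\substack{0\ne\Psi\in\dot H^1(\R^{2N})\\
 \Psi\text{ antisymmetric}}}\frac{T[\Psi]}{\int V|\Psi|^2\dd X},
\]
where $\dot H^1$ denotes the closure of $C_c^\infty$ with respect to $T$.

The bound $\kappa_N^{(2)}\ge4/N$ goes back to \cite{HOHLT}. Frank,
Hoffmann-Ostenhof, Laptev, and Solovej \cite{FHOLS}, extending work of Lieb and
Yau \cite{LY}, found the leading asymptotics of the subcritical analogues of
$\kappa_N^{(2)}$. In the present, critical, case they showed that
$\limsup(\log N)\kappa_N^{(2)}\le4$ and conjectured that the limit is $4$. This
was proved by Schulz \cite{S} and independently by Visconti \cite{V}, who
obtains the leading term of the critical problem in every dimension. Schulz's
result \cite[Theorem~1.1]{S} includes a one-sided remainder. It states that,
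with a universal constant $C$,
\begin{equation}\label{eq:schulz}
 1/\kappa_N^{(2)}\le\tfrac14\log N+C\qquad\text{for all }N\ge2.
\end{equation}
To our knowledge, this is the most precise estimate available so far.

We show that $1/\kappa_N^{(2)}-\frac14\log N$ converges, and we identify the
limit. Let $\hat\rho$ be the unitary Fourier transform of $\rho$, and set
\[
 \cE[\rho]=-\int_{\R^2}|\hat\rho(k)|^2\log|k|^2\dd k,\qquad
 \cF[\rho]=\int_{\R^2}\rho^2\Bigl(\log(4\pi\rho)-\frac12\Bigr)\dd x+\cE[\rho].
\]
Let $\cD$ be the set of nonnegative $\rho\in L^1\cap L^2(\R^2)$ with
$\cE[\rho]>-\infty$, and define
\begin{equation}\label{eq:A}
 A=\sup_{0\ne\rho\in\cD}
 \Bigl(\frac{\cF[\rho]}{\|\rho\|_2^2}-\log\|\rho\|_1\Bigr).
\end{equation}
We write $\gamma$ for Euler's constant.

\begin{theorem}\label{thm:main}
The supremum \eqref{eq:A} is attained, and $\gamma+\log2-1\le A\le\gamma$. There
are constants $c,C>0$ such that, for all sufficiently large $N$,
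\begin{equation}\label{eq:main}
 \frac{c}{\log N}\le\frac1{\kappa_N^{(2)}}-\frac{\log N+A}{4}
 \le C\,\frac{(\log\log N)^3}{\log N}.
\end{equation}
In particular,
\[
 \kappa_N^{(2)}=\frac4{\log N}-\frac{4A}{(\log N)^2}
 +O\Bigl(\frac{(\log\log N)^3}{(\log N)^3}\Bigr).
\]
\end{theorem}

Since $A>0$, the limit $4$ is approached from below. The first inequality in
\eqref{eq:main} shows that the remainder in the second is optimal apart from the
factor $(\log\log N)^3$. We do not know whether this factor can be removed, and
we have no closed formula for $A$.

The functional $\cF$ has a simple meaning. A locally free Fermi gas of density
$\rho$ has kinetic energy $2\pi\|\rho\|_2^2$. Its direct and exchange energies
both diverge, but their sum is $\frac\pi2\cF[\rho]$. Thus $A$ is the prediction
of Hartree--Fock theory. For Coulomb systems, that theory was justified to the
order of the exchange energy by Bach \cite{Ba} and by Graf and Solovej
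\cite{GS}.

From \cite{S} we take the idea of combining averaged dyadic grids with Neumann
bracketing. We also use \eqref{eq:schulz}, but only for $O((\log N)^{20})$
particles and without its sharp constant. Stopping-time coverings were used for
many-body inequalities in \cite{LS,LNP}. Discarding pairs that are badly placed
in a random grid is a device of Nazarov, Treil, and Volberg \cite{NTV}. The
control of particle--hole excitations by kinetic energy is in the spirit of
\cite{HPR}.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:main} introduces the tiling and deduces
Theorem~\ref{thm:main} from Propositions~\ref{prop:cell} and~\ref{prop:trial}.
Section~\ref{sec:cell} proves the first of these by treating separately the
interactions within a tile and between tiles. Section~\ref{sec:trial} proves the
second by constructing a trial state. The appendices deal with the functional
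$\cF$, the free Fermi sea on a square, and the wave packets used in the trial
state.

\section{Proof of Main Theorem}\label{sec:main}

The letters $c,C$ denote positive universal constants, and $N$ is assumed to be
large. We set
\[
 h_N=\frac{\log N+A}4,\qquad m=\lceil\log N\rceil^2,\qquad \eps=\frac1m,
 \qquad M=m^{10},\qquad L=\log M.
\]
Thus $M<N$ and $L\le C\log\log N$. We write $\Omega=(0,1)^2$, and $\ell_Q$ for
the side length of a square $Q$.

\begin{lemma}[The functional $\cF$]\label{lem:F}\leavevmode
\begin{enumerate}
\item[(i)] For $\rho\in\cD$ and $a,\ell>0$,
\[
 \cF[a\rho]=a^2\bigl(\cF[\rho]+\|\rho\|_2^2\log a\bigr),\qquad
 \cF[\ell^{-2}\rho(\cdot/\ell)]=\ell^{-2}\cF[\rho].
\]
\item[(ii)] If $\rho=\sum_Q\rho_Q\1_Q$ is a finite sum over disjoint squares,
with $\rho_Q\ge0$, then $\rho\in\cD$ and
\[
 \frac\pi2\cF[\rho]=\sum_Q\frac\pi2\cF[\rho_Q\1_Q]
 +\frac12\sum_{Q\ne Q'}\int_Q\int_{Q'}\frac{\rho(x)\rho(y)}{|x-y|^2}\dd y\dd x.
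\]
\item[(iii)] We have $\gamma+\log2-1\le A\le\gamma$. There is a bounded, radial,
nonincreasing $\sigma\in\cD$ with $\|\sigma\|_1=\|\sigma\|_2=1$ and
$\cF[\sigma]=A$.
\end{enumerate}
\end{lemma}

This lemma is proved in Appendix~\ref{app:F}.

For $z\in[0,1)^2$, consider the square $Q^z=[0,2)^2-z$, which contains $\Omega$,
together with all half-open squares obtained from it by repeated dyadic
subdivision. Let $X$ consist of $N$ distinct points of $Q^z$, and let $n_Q$ be
the number of them in $Q$. Call $Q$ \emph{heavy} if $n_Q>M$. In particular $Q^z$
is heavy. The \emph{tiles} of $X$ are the maximal non-heavy squares that contain
at least one particle. They are pairwise disjoint.

If $Q_i$ is the tile containing $x_i$, we call $\cC=Q_1\times\dots\times Q_N$
the \emph{cell} of $X$. Moving particles inside their tiles changes the
occupation neither of a tile nor of any of its ancestors. Hence all
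configurations of distinct points in $\cC$ have the same cell, and the cells
partition $(Q^z)^N$ up to a null set.

Divide every tile $Q$ into $m^4$ \emph{subsquares} $q$ of side $\eps^2\ell_Q$,
and put
\[
 \rho=\sum_{\text{tiles }Q}\frac{n_Q}{|Q|}\1_Q,\qquad
 \tilde\rho=\sum_{\text{subsquares }q}\frac{n_q}{|q|}\1_q.
\]
The function $\rho$ depends only on the cell, whereas $\tilde\rho$ depends on
$X$. For $x\in Q$ and $y\in Q'$, where $Q\ne Q'$ are tiles, let
\[
 K(x,y)=\max\{|x-y|,\eps\ell_Q,\eps\ell_{Q'}\}^{-2},
\]
and let $K=0$ otherwise. With $V_Q$ the sum of $|x_i-x_j|^{-2}$ over the pairs
$i<j$ in $Q$, define
\[
 U_z(X)=\sum_{\text{tiles }Q}V_Q(X)
 +\frac12\iint K(x,y)\tilde\rho(x)\tilde\rho(y)\dd x\dd y.
\]

\begin{lemma}[Averaging over the grid]\label{lem:average}
If $X$ consists of $N$ distinct points of $\Omega$, then
\[
 V(X)\le(1+C\eps)\int_{[0,1)^2}U_z(X)\dd z.
\]
\end{lemma}

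\begin{proof}
Fix $i<j$. Let $\ell$ be the smallest number of the form $2^{-k}$, $k\ge0$, with
$|x_i-x_j|\le\eps\ell$. Call the pair \emph{bad} for $z$ if such an $\ell$
exists and the two points lie in different squares of side $\ell$. The set of
such $z$ has measure at most $\sqrt2|x_i-x_j|/\ell\le2\eps$.

Suppose that the pair is not bad and that $Q_i\ne Q_j$. If
$|x_i-x_j|\le\eps\ell_{Q_i}$, then $\ell\le\ell_{Q_i}$, which forces
$x_j\in Q_i$. This is impossible, and the same holds with $i$ and $j$ exchanged.
Hence $|x_i-x_j|^{-2}=K(x_i,x_j)$. Dropping the bad pairs, we get
\[
 (1-2\eps)V(X)\le\int_{[0,1)^2}\Bigl(\sum_QV_Q+\sum_{i<j}K(x_i,x_j)\Bigr)\dd z.
\]
If $x$ and $y$ lie in the subsquares of $x_i$ and $x_j$, then
$|x-y|\le|x_i-x_j|+3\eps^2\max\{\ell_{Q_i},\ell_{Q_j}\}$. Therefore
$K(x_i,x_j)\le(1+3\eps)^2K(x,y)$. Averaging over $x$ and $y$ gives the claim.
\end{proof}

The two bounds in \eqref{eq:main} rest on the following propositions, which are
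proved in Sections~\ref{sec:cell} and~\ref{sec:trial}.

\begin{proposition}\label{prop:cell}
For every $z$, every cell $\cC$, and every antisymmetric
$\Psi\in C_c^\infty(\R^{2N})$,
\[
 \int_\cC U_z|\Psi|^2\dd X\le\Bigl(h_N+\frac{CL^3}{\log N}\Bigr)
 \sum_{i=1}^N\int_\cC|\nabla_i\Psi|^2\dd X.
\]
\end{proposition}

\begin{proposition}\label{prop:trial}
There is a nonzero antisymmetric $\Psi\in H^1(\R^{2N})$ with
\[
 \int V|\Psi|^2\dd X\ge\Bigl(h_N+\frac c{\log N}\Bigr)T[\Psi].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $A$ are Lemma~\ref{lem:F}(iii), and the lower bound in
\eqref{eq:main} is Proposition~\ref{prop:trial}. For the upper bound, density
and \eqref{eq:schulz} allow us to assume $\Psi\in C_c^\infty$. After a
translation and a dilation, $\Psi$ is supported in $\Omega^N$. Sum
Proposition~\ref{prop:cell} over the cells, integrate over $z$, and use
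Lemma~\ref{lem:average}. This yields
\[
 \int V|\Psi|^2\dd X\le(1+C\eps)\Bigl(h_N+\frac{CL^3}{\log N}\Bigr)T[\Psi].
\]
Since $\eps h_N\le C/\log N$, the upper bound follows.
\end{proof}

\section{Interactions Within and Between Tiles}\label{sec:cell}

Proposition~\ref{prop:cell} follows from one estimate for each of the two terms
in $U_z$. In both, the error is controlled by the amount by which the kinetic
energy exceeds $2\pi\|\rho\|_2^2$.

\begin{lemma}[One square]\label{lem:one}
There is a universal $C_0$ with the following property. Let $Q$ be a square, let
$1\le n\le M$, and let $u\in H^1(Q^n)$ be antisymmetric with $\|u\|_2=1$. Then
\[
 Y:=\sum_{i=1}^n\int_{Q^n}|\nabla_iu|^2-\frac{2\pi n^2-C_0n^{3/2}}{|Q|}\ge0,
\]
and
\begin{equation}\label{eq:one}
 \int_{Q^n}V|u|^2\le\frac\pi2\cF\Bigl[\frac n{|Q|}\1_Q\Bigr]
 +CL^{3/2}\Bigl(\frac{n^2Y}{|Q|}\Bigr)^{1/2}+CL^2Y.
\end{equation}
\end{lemma}

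\begin{lemma}[Different tiles]\label{lem:two}
For every configuration, with $v=\tilde\rho-\rho$,
\[
 \iint K\tilde\rho(x)\tilde\rho(y)
 \le\sum_{Q\ne Q'}\int_Q\int_{Q'}\frac{\rho(x)\rho(y)}{|x-y|^2}
 +CL\|v\|_2\bigl(\|\rho\|_2+\|v\|_2\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
We first show that
\begin{equation}\label{eq:packing}
 \sum_{\text{tiles }Q}|Q|^{-1}\le\tfrac{64}3M^{-2}\|\rho\|_2^2.
\end{equation}
Every tile has a heavy parent, so the left side is at most
$16\sum_{H\text{ heavy}}|H|^{-1}$. Every heavy square contains a minimal heavy
square $H_0$, and the heavy squares containing a given $H_0$ contribute at most
$\frac43|H_0|^{-1}$ to this sum. The occupied children of $H_0$ are tiles, so
$\int_{H_0}\rho^2\ge n_{H_0}^2/|H_0|>M^2/|H_0|$. The squares $H_0$ are disjoint,
and \eqref{eq:packing} follows.

Normalize $\Psi$ in $L^2(\cC)$ and write
$\langle F\rangle=\int_\cC F|\Psi|^2$. Put
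\[
 T_\cC=\sum_i\int_\cC|\nabla_i\Psi|^2,\quad E=2\pi\|\rho\|_2^2,\quad
 \delta=C_0m^4M^{3/2}\sum_Q|Q|^{-1},\quad Z=T_\cC-E+\delta.
\]
As $m^4M^{-1/2}=\eps$, inequality \eqref{eq:packing} gives $\delta\le C\eps E$.

Split $\cC$ according to the subsquare in which each particle lies. Each piece
is a product set, on which $\Psi$ is antisymmetric in the variables sharing a
subsquare. We apply the bound $Y\ge0$ of Lemma~\ref{lem:one} in each occupied
subsquare, with all other variables fixed. Since
$\sum_{q\subset Q}n_q^{3/2}/|q|\le m^4M^{3/2}/|Q|$, we obtain
$T_\cC\ge2\pi\langle\|\tilde\rho\|_2^2\rangle-\delta$. The function $v$ has mean
zero on each tile, so $\|\tilde\rho\|_2^2=\|\rho\|_2^2+\|v\|_2^2$. Hence
\begin{equation}\label{eq:vZ}
 2\pi\langle\|v\|_2^2\rangle\le Z.
\end{equation}
In particular $Z\ge0$, and therefore $E\le2T_\cC$.

Next apply \eqref{eq:one} in a tile $Q$, with the particles outside $Q$ fixed,
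and integrate over those particles. The right side of \eqref{eq:one} is concave
in $Y$. Thus \eqref{eq:one} holds for $\langle V_Q\rangle$ with $Y$ replaced by
\[
 Y_Q=\sum_{i:\,Q_i=Q}\int_\cC|\nabla_i\Psi|^2
 -\frac{2\pi n_Q^2-C_0n_Q^{3/2}}{|Q|},
\]
and $\sum_QY_Q\le Z$. Sum over $Q$ using Cauchy--Schwarz, and add
Lemma~\ref{lem:two}. By \eqref{eq:vZ} and Lemma~\ref{lem:F}(ii),
\[
 \langle U_z\rangle\le\frac\pi2\cF[\rho]+CL^{3/2}\sqrt{EZ}+CL^2Z.
\]
Since $\|\rho\|_1=N$, the definition of $A$ gives $\frac\pi2\cF[\rho]\le h_NE$.
For large $N$ the other two terms are together at most $h_NZ+CL^3E/h_N$. Hence
\[
 \langle U_z\rangle\le h_N(T_\cC+\delta)+\frac{CL^3}{h_N}E
 \le\Bigl(h_N+C\eps h_N+\frac{CL^3}{h_N}\Bigr)T_\cC.\qedhere
\]
\end{proof}

\subsection{One square}

The Neumann eigenfunctions of $\Omega$ are products of cosines. We denote them
by $\varphi_p$, $p\in\pi\N_0^2$. They are real and orthonormal, have eigenvalues
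$|p|^2$, and satisfy $|\varphi_p|\le2$ and $|\nabla\varphi_p|\le2|p|$. The
Dirichlet eigenfunctions are indexed by $\pi\N^2$ and have the same properties.
In both cases, counting lattice points gives
\begin{equation}\label{eq:weyl}
 \#\{p:|p|^2\le t\}=\frac t{4\pi}+O(1+\sqrt t).
\end{equation}
The next lemma, proved in Appendix~\ref{app:sea}, is the source of the
functional $\cF$.

\begin{lemma}[Free Fermi sea]\label{lem:sea}
Let $\nu\ge1$, and let $P(x,y)=\sum_{|p|^2\le4\pi\nu}\varphi_p(x)\varphi_p(y)$
for either boundary condition. With $d(x)=\dist(x,\partial\Omega)$,
\begin{gather}
 |P(x,x)-\nu|\le C\min\{\nu,\sqrt\nu/d(x)\},\label{eq:sea1}\\
 \frac12\iint_{\Omega^2}\frac{P(x,x)P(y,y)-P(x,y)^2}{|x-y|^2}
 =\frac\pi2\cF[\nu\1_\Omega]+O\bigl(\nu^{3/2}\log^2(2\nu)\bigr).\label{eq:sea2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
By scaling we may take $Q=\Omega$. We work in the fermionic Fock space over
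$L^2(\Omega)$, and let $a_p$ annihilate the Neumann mode $\varphi_p$. Recall
that $\|\sum_p\lambda_pa_p\|^2=\sum_p|\lambda_p|^2$. Let $\mu=4\pi n$, and let
$P$ be the Neumann kernel of Lemma~\ref{lem:sea} with $\nu=n$.

\smallskip
\noindent\textbf{Excess kinetic energy.}
Put $\alpha_p=a_p^*$ if $|p|^2\le\mu$ and $\alpha_p=a_p$ otherwise. Then
\[
 \sum_p\bigl||p|^2-\mu\bigr|\,\|\alpha_pu\|^2
 =\sum_i\|\nabla_iu\|_2^2-\mu n+\sum_p(\mu-|p|^2)_+.
\]
The last sum is $2\pi n^2+O(n^{3/2})$ by \eqref{eq:weyl}. We can therefore fix
$C_0$ so that
\begin{equation}\label{eq:Y}
 Y\ge n^{3/2}+\sum_p\bigl||p|^2-\mu\bigr|\,\|\alpha_pu\|^2.
\end{equation}

Split the field $a_x=\sum_p\varphi_p(x)a_p$ as $a_x=e_x+f_x$, where $e_x$
contains the modes with $|p|^2\le2\mu$. For a family of operators $B_{xy}$,
define the seminorm
\[
 \|B\|_*^2=\frac12\iint_{\Omega^2}\frac{\|B_{xy}u\|^2}{|x-y|^2}\dd x\dd y,
\]
so that $\int V|u|^2=\|a_xa_y\|_*^2$. By \eqref{eq:weyl} and the bounds on
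$\varphi_p$,
\begin{equation}\label{eq:e}
 \|e_x\|^2\le Cn,\qquad\|e_x-e_y\|^2\le Cn\min\{1,n|x-y|^2\}.
\end{equation}
Since $e_xe_y=(e_x-e_y)e_y$, it follows that
\begin{equation}\label{eq:ee}
 \|e_xe_yu\|^2\le Cn^2\min\{1,n|x-y|^2\},\qquad\|e_xe_y\|_*^2\le CLn^2.
\end{equation}

\smallskip
\noindent\textbf{High momenta.}
We claim that
\begin{equation}\label{eq:high}
 \|a_xa_y-e_xe_y\|_*^2\le CLY.
\end{equation}
Anticommutation gives
\[
 a_xa_y-e_xe_y=(e_x-e_y)f_y+e_y(f_y-f_x)+f_xf_y.
\]
The vector-valued function $F(x)=f_xu$ belongs to $H^1(\Omega)$. As
$|p|^2\le2(|p|^2-\mu)$ for $|p|^2>2\mu$, inequality \eqref{eq:Y} gives
\begin{equation}\label{eq:Fbound}
 \int_\Omega\|\nabla F\|^2\le2Y,\qquad\int_\Omega\|F\|^2\le Y/\mu.
\end{equation}
With \eqref{eq:e}, this shows $\|(e_x-e_y)f_y\|_*^2\le CLY$. For the second term
we split the integral at $|x-y|=n^{-1/2}$ and use the convexity of $\Omega$ on
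the inner part:
\[
 \|e_y(f_y-f_x)\|_*^2\le Cn\iint\frac{\|F(x)-F(y)\|^2}{|x-y|^2}
 \le Cn\Bigl(\frac1n\int\|\nabla F\|^2+L\int\|F\|^2\Bigr)\le CLY.
\]

For the third term we transfer \eqref{eq:schulz} to $\Omega$ by localization in
Fock space, as in \cite{Le}. Fix a smooth $0\le\chi\le1$ that equals $1$ on
$\Omega$ and is supported in $(-1,2)^2$. Define
$S:L^2(\Omega)\to L^2(\R^2)$ as follows: project onto the modes with
$|p|^2>2\mu$, extend to $(-1,2)^2$ by even reflection, and multiply by $\chi/3$.
Then $\|S\|\le1$, and we put $S'=(1-S^*S)^{1/2}$.

For $I\subset\{1,\dots,n\}$, apply $S$ to the variables of $u$ in $I$ and $S'$
to the others. The result is antisymmetric and of class $H^1$ in the variables
in $I$. Apply \eqref{eq:schulz} in these variables if $|I|\ge2$, and sum over
$I$. Since $S^*S+S'^2=1$, we find
\[
 \sum_{i<j}\bigl\||x_i-x_j|^{-1}S_iS_ju\bigr\|_2^2
 \le CL\sum_i\|\nabla_iS_iu\|_2^2.
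\]
The left side is at least $\frac1{81}\|f_xf_y\|_*^2$. The right side is at most
$CL\int(\|\nabla F\|^2+\|F\|^2)$, which is at most $CLY$ by \eqref{eq:Fbound}.
This proves \eqref{eq:high}.

\smallskip
\noindent\textbf{Low momenta.}
Write $e_x=b_x^*+c_x$, where
\[
 b_x=\sum_{|p|^2\le\mu}\varphi_p(x)\alpha_p,\qquad
 c_x=\sum_{\mu<|p|^2\le2\mu}\varphi_p(x)\alpha_p.
\]
We call $b_x,b_y,c_x,c_y$ \emph{annihilators}. They anticommute with one
another, have norm $O(\sqrt n)$, and their anticommutators with their adjoints
are numbers of size $O(n)$. Normal ordering therefore gives
\begin{equation}\label{eq:wick}
 e_y^*e_x^*e_xe_y=P(x,x)P(y,y)-P(x,y)^2+\mathcal R_{xy}.
\end{equation}
Here $\mathcal R_{xy}$ is a sum of boundedly many monomials in which all
annihilators stand to the right of all adjoints. Each monomial is either quartic
with coefficient $\pm1$, or quadratic with coefficient $O(n)$.

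Let $d_j=2^j\sqrt n$ for $j\ge0$. Divide the modes with $|p|^2\le2\mu$ into
shells $\Sigma_j$, where $\Sigma_0$ is given by $||p|^2-\mu|\le d_0$, and
$\Sigma_j$ by $d_{j-1}<||p|^2-\mu|\le d_j$ for $j\ge1$. At most $CL$ shells are
nonempty, and $\#\Sigma_j\le Cd_j$ by \eqref{eq:weyl}. Let $b_x^j,c_x^j$ be the
parts of $b_x,c_x$ that belong to $\Sigma_j$. They have norm at most
$Cd_j^{1/2}$. Put
\[
 G_j(x)^2=\|b^j_xu\|^2+\|c^j_xu\|^2,\qquad H(x)=\sum_jd_j^{1/2}G_j(x).
\]
We have $\int G_j^2=\sum_{p\in\Sigma_j}\|\alpha_pu\|^2$. Using \eqref{eq:Y} for
$j\ge1$ and $d_0\,\#\Sigma_0\le Cn$ for $j=0$, we get
$\sum_jd_j\int G_j^2\le CY$. By Cauchy--Schwarz,
\begin{equation}\label{eq:H}
 \int_\Omega H\le C\sqrt{LY}.
\end{equation}

Any two annihilators $\beta,\beta'$ satisfy
\begin{equation}\label{eq:pair}
 \|\beta\beta'u\|+\|\beta u\|\,\|\beta'u\|\le C\bigl(H(x)+H(y)\bigr).
\end{equation}
To see this, expand both operators in shells. In each term, let the operator
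with the larger shell index $j$ act on $u$, anticommuting if necessary. Bound
the other one, of index $j'\le j$, by its norm. Then use
$\sum_{j'\le j}d_{j'}^{1/2}\le Cd_j^{1/2}$.

A monomial in $\mathcal R_{xy}$ either ends in two annihilators, or begins with
two adjoints, or begins with an adjoint and ends in an annihilator. In each case
\eqref{eq:pair} applies to these two factors, and the remaining factors and the
coefficient contribute $O(n)$. Hence \eqref{eq:wick} implies
\[
 \|e_xe_yu\|^2\le P(x,x)P(y,y)-P(x,y)^2+Cn\bigl(H(x)+H(y)\bigr).
\]
We use this for $|x-y|>1/n$. By \eqref{eq:ee}, the region $|x-y|\le1/n$
contributes at most $Cn$ to $\|e_xe_y\|_*^2$. The integrand in \eqref{eq:sea2}
is nonnegative, so \eqref{eq:sea2}, \eqref{eq:H}, and $n^{3/2}\le Y$ give
\begin{equation}\label{eq:low}
 \|e_xe_y\|_*^2\le\frac\pi2\cF[n\1_\Omega]+CL^{3/2}n\sqrt Y+CL^2Y.
\end{equation}

Finally, the triangle inequality, \eqref{eq:ee}, and \eqref{eq:high} yield
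\[
 \|a_xa_y\|_*^2\le\|e_xe_y\|_*^2+CLn\sqrt Y+CLY.
\]
Together with \eqref{eq:low}, this is \eqref{eq:one}.
\end{proof}

\subsection{Different tiles}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Put $g=\rho+\tilde\rho$. Since $K$ is symmetric,
\[
 \iint K\tilde\rho(x)\tilde\rho(y)=\iint K\rho(x)\rho(y)+\iint Kv(x)g(y).
\]
In the first term on the right we use $K\le|x-y|^{-2}$. For the second, let $x$
lie in a tile $Q$ with center $x_Q$. If $|y-x_Q|\le2\ell_Q$, then
$|x-y|\le3\ell_Q$ and $K(x,y)\le\max\{|x-y|,\eps\ell_Q\}^{-2}$. If
$|y-x_Q|>2\ell_Q$, we may subtract $K(x_Q,y)$ from $K(x,y)$, because
$\int_Qv=0$. In this case
\[
 |K(x,y)-K(x_Q,y)|\le C\ell_Q\max\{|x-y|,\ell_Q\}^{-3}.
\]
Thus the second term is at most $\sum_Q\int_Q|v|\,(k_Q*g)$, where
\[
 k_Q(\xi)=\max\{|\xi|,\eps\ell_Q\}^{-2}\1_{\{|\xi|\le3\ell_Q\}}
 +C\ell_Q\max\{|\xi|,\ell_Q\}^{-3}.
\]
This kernel is radial and nonincreasing, and
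$\|k_Q\|_1\le C\log(2/\eps)\le CL$. Hence $k_Q*g\le CL\,\mathcal Mg$, where
$\mathcal M$ is the Hardy--Littlewood maximal operator. As $\mathcal M$ is
bounded on $L^2$, the second term is at most $CL\|v\|_2\|g\|_2$. It remains to
note that $\|g\|_2\le2\|\rho\|_2+\|v\|_2$.
\end{proof}

\section{The Trial State}\label{sec:trial}

Let $\sigma$ be the maximizer from Lemma~\ref{lem:F}(iii). Cover the plane by a
grid of squares $Q$ of side $\ell=N^{-1/4}$, put $\nu_Q=N\int_Q\sigma$, and
retain only the squares with $\nu_Q\ge N^{1/4}$. In this section, sums over $Q$
run over the retained squares, and
\[
 \rho=\sum_Q\frac{\nu_Q}{|Q|}\1_Q,\qquad r_N=N^{15/8}(\log N)^2.
\]
Note that $\rho\le CN$, $\nu_Q\le CN^{1/2}$, and $\sum_Q\nu_Q\le N$.

Let $P_Q$ project onto the Dirichlet eigenfunctions of $Q$ with eigenvalue at
most $4\pi\nu_Q/|Q|$. Its rank is at most $\nu_Q$. Indeed, each point of
$\pi\N^2$ with $|p|^2\le4\pi\nu_Q$ is the upper right corner of a lattice square
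of area $\pi^2$ inside a quarter disc of area $\pi^2\nu_Q$. Take an orthonormal
basis of the range of $\bigoplus_QP_Q$. If necessary, complete it to $N$
orbitals by smooth normalized functions of total kinetic energy at most $1$,
whose compact supports avoid each other and the retained squares. Let $\Phi$ be
the normalized Slater determinant of these $N$ orbitals.

The determinant $\Phi$ accounts for $h_N$. The gain $c/\log N$ comes from
exciting pairs of particles out of it. We write
$u\wedge u'=2^{-1/2}(u\otimes u'-u'\otimes u)$.

\begin{lemma}[Slater determinant]\label{lem:slater}
We have $\|\rho\|_2^2=N^2+O(r_N)$, and
\[
 T[\Phi]\le2\pi N^2+Cr_N,\qquad\int V|\Phi|^2\ge2\pi h_NN^2-Cr_N.
\]
\end{lemma}

\begin{lemma}[Wave packets]\label{lem:packets}
For all sufficiently large $\nu$ there is an orthonormal family
$u_{i\alpha}\in L^2(\Omega)$, $1\le i\le4$, $\alpha\in I$, with
$c\nu\le\#I\le\nu$ and the following properties. Each $u_{i\alpha}$ is a linear
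combination of Dirichlet eigenfunctions, with eigenvalues in $(0,4\pi\nu]$ for
$i=1,2$ and in $(4\pi\nu,8\pi\nu]$ for $i=3,4$. Moreover,
\[
 w_\alpha:=\re\iint_{\Omega^2}
 \frac{\overline{(u_{1\alpha}\wedge u_{2\alpha})}\,(u_{3\alpha}\wedge u_{4\alpha})}
 {|x-y|^2}\dd x\dd y\ge c\nu.
\]
\end{lemma}

Lemma~\ref{lem:slater} is proved at the end of this section, and
Lemma~\ref{lem:packets} in Appendix~\ref{app:packets}.

\begin{proof}[Proof of Proposition~\ref{prop:trial}]
Rescale Lemma~\ref{lem:packets} to each retained square, with $\nu=\nu_Q$, and
let $I$ now index all the resulting quadruples. Since
$\sum_Q\nu_Q^2/|Q|=\|\rho\|_2^2$, we have
\begin{equation}\label{eq:gain}
 \sum_{\alpha\in I}w_\alpha\ge cN^2,\qquad
 \sum_{\alpha\in I}\bigl(\|\nabla u_{3\alpha}\|_2^2+\|\nabla u_{4\alpha}\|_2^2\bigr)
 \le CN^2.
\end{equation}
We may choose the orbitals of $\Phi$ to include all $u_{1\alpha}$ and
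$u_{2\alpha}$. For $S\subset I$, let $\Phi_S$ arise from $\Phi$ by replacing
$(u_{1\alpha},u_{2\alpha})$ with $(u_{3\alpha},u_{4\alpha})$ for each
$\alpha\in S$. The $\Phi_S$ are orthonormal. For $0<t\le\frac12$ define the
normalized state
\[
 \Psi=\sum_{S\subset I}\sqrt{\pi_S}\,\Phi_S,\qquad
 \pi_S=t^{2\#S}(1-t^2)^{\#I-\#S}.
\]
This is a separated-pair state in the sense of \cite{HLP}. All orbitals are
Lipschitz and compactly supported, so the matrix elements below are finite.

Two determinants $\Phi_S$ and $\Phi_{S'}$ differ in $2\#(S\triangle S')$
orbitals. The kinetic energy is a one-body operator, so it has no off-diagonal
elements. Hence \eqref{eq:gain} gives
\[
 T[\Psi]=\sum_S\pi_ST[\Phi_S]\le T[\Phi]+Ct^2N^2.
\]
The two-body operator $V$ has off-diagonal elements only for
$\#(S\triangle S')=1$, and $\re\langle\Phi_S,V\Phi_{S\cup\{\alpha\}}\rangle=w_\alpha$
for $\alpha\notin S$. Therefore
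\[
 \int V|\Psi|^2=\sum_S\pi_S\int V|\Phi_S|^2+2t\sqrt{1-t^2}\sum_\alpha w_\alpha.
\]
The interaction energy of a determinant is the sum, over pairs $\{u,u'\}$ of its
orbitals, of the nonnegative numbers $\iint|u\wedge u'|^2|x-y|^{-2}$. Under the
probability distribution $\pi_S$, each pair of orbitals of $\Phi$ is present in
$\Phi_S$ with probability at least $(1-t^2)^2$. Thus
\[
 \int V|\Psi|^2\ge(1-t^2)^2\int V|\Phi|^2+ctN^2.
\]
By Lemma~\ref{lem:slater},
\[
 \int V|\Psi|^2-h_NT[\Psi]\ge N^2(ct-Ch_Nt^2)-Ch_Nr_N.
\]
If $t$ is a sufficiently small constant multiple of $1/h_N$, the right side is
at least $cN^2/\log N$. Since $T[\Psi]\le CN^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slater}]
The set $\{\sigma>s\}$ is a disc of radius at most $(\pi s)^{-1/2}$, and
$\sigma$ is bounded. The layer-cake formula gives
$\|\sigma(\cdot+y)-\sigma\|_1\le C|y|$, hence
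$\|\sigma(\cdot+y)-\sigma\|_2^2\le C|y|$. Replacing $\sigma$ by its averages
over the grid therefore produces a squared $L^2$ error of at most $C\ell$. On
the discarded squares these averages are below $N^{-1/4}$. So
$\tilde\sigma=\rho/N$ satisfies
\[
 \|\tilde\sigma-\sigma\|_2\le CN^{-1/8}.
\]

Both $f=\sigma$ and the step function $f=\tilde\sigma$ satisfy $|\hat f|\le1$
and $\|f(\cdot+y)-f\|_2^2\le C|y|/\ell$. The latter implies
$\int_{|k|>R}|\hat f|^2\le C/(R\ell)$, and so
$\|\hat f\log|k|\|_2\le C\log N$. By Cauchy--Schwarz,
$|\cE[\tilde\sigma]-\cE[\sigma]|\le CN^{-1/8}\log N$. The local parts of
$\cF[\tilde\sigma]$ and $\cF[\sigma]$ differ by at most
$C\int|\tilde\sigma-\sigma|\sqrt{\tilde\sigma+\sigma}\le CN^{-1/8}$. With
Lemma~\ref{lem:F}(i) we conclude that
\begin{equation}\label{eq:rho}
 \|\rho\|_2^2=N^2+O(r_N),\qquad\frac\pi2\cF[\rho]=2\pi h_NN^2+O(r_N).
\end{equation}

By \eqref{eq:weyl}, the orbitals in $Q$ have total kinetic energy
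$(2\pi\nu_Q^2+O(\nu_Q^{3/2}))/|Q|$. Since $\sum_Q\nu_Q^{3/2}/|Q|\le CN^{7/4}$,
the bound on $T[\Phi]$ follows.

For the interaction we drop the nonnegative terms that involve the added
orbitals. By \eqref{eq:sea2}, the pairs within a common square contribute
$\sum_Q\frac\pi2\cF[\rho\1_Q]+O(r_N)$. The other pairs contribute
\[
 \frac12\sum_{Q\ne Q'}\int_Q\int_{Q'}\frac{P_Q(x,x)P_{Q'}(y,y)}{|x-y|^2}.
\]
For nonnegative numbers, $a'b'\ge ab-|a'-a|b-a|b'-b|$. So this contribution is
at least the same expression with $\rho(x)\rho(y)$ in the numerator, minus
\[
 \sum_Q\int_Q|P_Q(x,x)-\rho(x)|\int_{\R^2\setminus Q}\frac{\rho(y)}{|x-y|^2}\dd y\dd x.
\]
The inner integral is at most $CN\log(2/\dist(x,\partial Q))$. By
\eqref{eq:sea1}, the last display is at most $CN(\log N)^2\sum_Q\sqrt{\nu_Q}$.
This is $O(r_N)$, because $\sqrt{\nu_Q}\le N^{-1/8}\nu_Q$. Now use
Lemma~\ref{lem:F}(ii) and \eqref{eq:rho}.
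\end{proof}

\appendix

\section{The functional \texorpdfstring{$\cF$}{F}}\label{app:F}

For $k\ne0$ and $R>0$, the Bessel function $J_0$ satisfies the classical
identity
\[
 -\log|k|^2=2\int_R^\infty J_0(|k|r)\frac{dr}r
 -2\int_0^R\bigl(1-J_0(|k|r)\bigr)\frac{dr}r+2\Bigl(\log\frac R2+\gamma\Bigr),
\]
and $J_0(|k|r)$ is the mean of $e^{ik\cdot\xi}$ over $|\xi|=r$. Integration
against $|\hat\rho|^2$ gives the representation of the logarithmic Laplacian due
to Chen and Weth \cite[Theorem~1.1]{CW}, in the form
\begin{equation}\label{eq:rep}
 \cE[\rho]=\frac1\pi\iint\limits_{|x-y|>R}\frac{\rho(x)\rho(y)}{|x-y|^2}
 -\frac1{2\pi}\iint\limits_{|x-y|\le R}\frac{|\rho(x)-\rho(y)|^2}{|x-y|^2}
 +2\Bigl(\log\frac R2+\gamma\Bigr)\|\rho\|_2^2.
\end{equation}
The identity has a second consequence. Let $\omega_1,\omega_2$ be even positive
measures of equal finite mass with $\int|\log|k||\dd\omega_i<\infty$. If the
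functions $\phi_i(\xi)=\int e^{ik\cdot\xi}\dd\omega_i(k)$ are integrable and
Lipschitz, then
\begin{equation}\label{eq:frullani}
 \int_{\R^2}\frac{\phi_1(\xi)-\phi_2(\xi)}{|\xi|^2}\dd\xi
 =\pi\int\log|k|^2\dd(\omega_2-\omega_1)(k).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Part (i) is a change of variables. Part (ii) follows by polarizing
\eqref{eq:rep}, since the local part of $\cF$ is additive over disjoint
supports. It remains to prove (iii).

\smallskip
\noindent\textbf{Bounds on $A$.}
Beckner's logarithmic Sobolev inequality \cite{Be}, in two dimensions and in our
normalization, states that
\[
 \int\rho^2\log\rho\le-\tfrac12\cE[\rho]+\gamma-\tfrac12\log(4\pi)
 \qquad\text{if }\|\rho\|_2=1.
\]
It extends from Schwartz functions to $\cD$ by approximation and Fatou's lemma.
Since $|\hat\rho|\le\|\rho\|_1/(2\pi)$, the bathtub principle gives
$\cE[\rho]\le1+\log(\|\rho\|_1^2/4\pi)$. Together these yield
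$\cF[\rho]\le\gamma+\log\|\rho\|_1$, so $A\le\gamma$. For $\rho=e^{-|x|^2}$ we
have $\|\rho\|_1=\pi$, $\int\rho^2\log\rho=-\frac12\|\rho\|_2^2$, and
$\cE[\rho]=(\gamma-\log2)\|\rho\|_2^2$. Hence $A\ge\gamma+\log2-1$.

\smallskip
\noindent\textbf{Truncation.}
By (i), the supremum \eqref{eq:A} may be restricted to
$\|\rho\|_1=\|\rho\|_2=1$. For such a $\rho$ and $t\ge1$, put $f=\min\{\rho,t\}$
and $g=\rho-f$. Both belong to $\cD$ by \eqref{eq:rep}. We have
$\|g\|_1\le1/t$, so $\cF[g]\le(A-\log t)\|g\|_2^2$. Also
\[
 \theta:=1-\|f\|_2^2=\|g\|_2^2+2t\|g\|_1.
\]
Where $g>0$ we have $f=t$, and $\log(1+s)\le s$ gives
\[
 \rho^2\log\rho-f^2\log f-g^2\log g\le2tg\log t+2tg+2g^2.
\]
Now use \eqref{eq:rep} with $R=1/t$. We have $(f(x)-f(y))(g(x)-g(y))\ge0$, and
$\int_{|x-y|>R}f(x)|x-y|^{-2}\dd x\le\sqrt\pi\,t$ by Cauchy--Schwarz. Hence
\[
 \cE[\rho]-\cE[f]-\cE[g]\le t\|g\|_1(2-4\log t).
\]
Adding these bounds, we find $\cF[\rho]-\cF[f]\le(C-\log t)\theta$.

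Fix $t$ so large that $C-\log t\le A-1$. Since $\|f\|_1\le1$,
\[
 \cF[\rho]-(A-1)\theta\le\cF[f]\le A(1-\theta).
\]
In particular $\theta\le A-\cF[\rho]$. A maximizing sequence thus gives
functions $0\le f_j\le t$ with $\|f_j\|_1\le1$, $\|f_j\|_2\to1$, and
$\cF[f_j]\to A$.

\smallskip
\noindent\textbf{Existence.}
By monotone convergence,
$\cE[f]=\lim_{s\downarrow0}s^{-1}\int(|k|^{-2s}-1)|\hat f|^2$. Riesz's
rearrangement inequality \cite[Theorem~3.7]{LL} then shows that symmetric
decreasing rearrangement does not decrease $\cF$. So we may take the $f_j$
radial and nonincreasing, whence $f_j\le\min\{t,1/(\pi|x|^2)\}$. By Helly's
theorem and dominated convergence, a subsequence converges to some $\sigma$
almost everywhere and in $L^{3/2}\cap L^2$. The local part of $\cF$ converges.
In \eqref{eq:rep} with $R=1$, the first integral converges by Young's
inequality, and Fatou's lemma applies to the second. Hence $\sigma\in\cD$,
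$\|\sigma\|_2=1$, $\|\sigma\|_1\le1$, and $\cF[\sigma]\ge A$. The definition of
$A$ now forces $\|\sigma\|_1=1$ and $\cF[\sigma]=A$.
\end{proof}

\section{The free Fermi sea on a square}\label{app:sea}

\begin{proof}[Proof of Lemma~\ref{lem:sea}]
Put $\mu=4\pi\nu$ and
\[
 D(\xi)=\frac14\sum_{k\in\pi\Z^2,\ |k|^2\le\mu}e^{ik\cdot\xi},\qquad
 D_\infty(\xi)=\frac1{4\pi^2}\int_{|k|^2\le\mu}e^{ik\cdot\xi}\dd k.
\]
Then $D_\infty(0)=\nu$ and
$P(x,y)=\sum_{\tau\in\{\pm1\}^2}s_\tau D(x-\tau y)$. Here
$\tau y=(\tau_1y_1,\tau_2y_2)$, and $s_\tau$ is $1$ in the Neumann case and
$\tau_1\tau_2$ in the Dirichlet case. Summing first over $k_a$, $a\in\{1,2\}$,
gives $|D(\xi)|\le C\sqrt\nu/|\sin(\pi\xi_a/2)|$. So the terms with
$\tau\ne(1,1)$ are $O(\sqrt\nu/d(x))$, and $|D(\xi)|\le C\sqrt\nu/|\xi|$ on
$[-1,1]^2$.

The squares of side $\pi$ centered at the lattice points in the sum cover the
disc $|k|^2\le\mu$ up to a symmetric difference of area $O(\sqrt\nu)$.
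Integrating $e^{ik\cdot\xi}$ over them shows that
\[
 D(\xi)\prod_{a=1}^2\frac{\sin(\pi\xi_a/2)}{\pi\xi_a/2}=D_\infty(\xi)+O(\sqrt\nu).
\]
The product is $1+O(|\xi|^2)$, so $|D-D_\infty|\le C\sqrt\nu$ on $[-1,1]^2$.
Since also $|P|,|D_\infty|\le C\nu$, we obtain
\[
 |P(x,y)-D_\infty(x-y)|\le C\eta(x),\qquad\eta(x)=\min\{\nu,\sqrt\nu/d(x)\}.
\]
This contains \eqref{eq:sea1}.

It follows that $P(x,x)P(y,y)-P(x,y)^2$ and $\nu^2-D_\infty(x-y)^2$ differ by at
most $C\nu(\eta(x)+\eta(y))$. Both expressions are also $O(\nu^3|x-y|^2)$; for
the first, note that this Gram determinant is at most
$P(y,y)\sum_{|p|^2\le\mu}|\varphi_p(x)-\varphi_p(y)|^2$. Split the integral at
$|x-y|=1/\nu$ and use $\int_\Omega\eta\le C\sqrt\nu\log(2\nu)$. Up to the stated
error, the left side of \eqref{eq:sea2} then equals
\[
 \frac{\nu^2}2\int\frac{\Theta(1-g)}{|\xi|^2}\dd\xi
 =\frac{\nu^2}2\int\frac{\Theta-g}{|\xi|^2}\dd\xi
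 +\frac{\nu^2}2\int\frac{(1-\Theta)g}{|\xi|^2}\dd\xi,
\]
where $\Theta(\xi)=|\Omega\cap(\Omega+\xi)|$ and $g=D_\infty^2/\nu^2$. The last
term is $O(\nu^{3/2})$, because $0\le1-\Theta\le C|\xi|$ and
$\int g/|\xi|=C\nu^{-1/2}$ by scaling.

We evaluate the other term by \eqref{eq:frullani}. The measure for $\Theta$ is
$|\widehat{\1_\Omega}|^2\dd k$. The measure for $g$ is the law of $k-k'$, with
$k,k'$ independent and uniform in the disc of radius $\sqrt\mu$. By Newton's
theorem, the mean of $\log|k-k'|^2$ is that of $\log\max\{|k|,|k'|\}^2$, namely
$\log\mu+\int_0^14r^3\log r^2\dd r=\log\mu-\frac12$. Therefore
\[
 \frac{\nu^2}2\int\frac{\Theta-g}{|\xi|^2}\dd\xi
 =\frac\pi2\nu^2\Bigl(\log(4\pi\nu)-\frac12+\cE[\1_\Omega]\Bigr)
 =\frac\pi2\cF[\nu\1_\Omega].\qedhere
\]
\end{proof}

\section{Wave packets}\label{app:packets}

\begin{proof}[Proof of Lemma~\ref{lem:packets}]
Fix a real Schwartz function $\phi$ on $\R^2$ whose translates by $\Z^2$ are
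orthonormal and whose Fourier transform is supported in $|k|\le2\pi$. The tensor
square of Meyer's scaling function \cite{Me} has these properties. Put
$k_0=(4\pi\nu/42)^{1/2}$, $s=\lfloor k_0/20\rfloor$, and
\[
 p_1=k_0(5,3),\quad p_2=k_0(3,5),\quad p_3=k_0(7,1),\quad p_4=k_0(1,7).
\]
For $\alpha\in\Z^2$ let
\[
 \phi_\alpha(x)=s\phi(sx-\alpha),\qquad
 g_{i\alpha}(x)=e^{ip_i\cdot(x-\alpha/s)}\phi_\alpha(x).
\]
The Fourier transform of $g_{i\alpha}$ is supported in the disc $B_i$ of radius
$k_0/3$ about $p_i$. These four discs are disjoint and lie in the open positive
quadrant. We have $|k|^2<4\pi\nu$ on $B_1\cup B_2$, and $4\pi\nu<|k|^2<8\pi\nu$
on $B_3\cup B_4$. In particular the $g_{i\alpha}$ are orthonormal in
$L^2(\R^2)$.

Let $I=\{\alpha\in\Z^2:\alpha/s\in[\frac14,\frac34]^2\}$, so that
$c\nu\le\#I\le\nu$. For $\alpha\in I$ define the odd periodization
\[
 u_{i\alpha}(x)=\sum_{\tau\in\{\pm1\}^2}\sum_{j\in\Z^2}
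 \tau_1\tau_2\,g_{i\alpha}(\tau x+2j).
\]
If $F$ is bounded, and odd and $2$-periodic in each variable, then
$\int_\Omega\overline{u_{i\alpha}}F=\int_{\R^2}\overline{g_{i\alpha}}F$. Taking
for $F$ a Dirichlet eigenfunction $\varphi_p$ shows that $u_{i\alpha}$ involves
only modes $p\in B_i$. Next take $F=u_{i'\alpha'}$. The terms with
$\tau\ne(1,1)$ vanish, since their Fourier supports lie in other quadrants.
Moreover $g_{i'\alpha'}(x+2j)=g_{i',\alpha'-2sj}(x)$, and $\alpha'-2sj\notin I$
for $j\ne0$. Hence the $u_{i\alpha}$ are orthonormal in $L^2(\Omega)$.

Let $w_\alpha^\infty$ be defined as $w_\alpha$, but with $g_{i\alpha}$ in place
of $u_{i\alpha}$ and with integration over $\R^4$. Put $q=k_0(1,-1)$. Then
$p_1+p_2=p_3+p_4$, $p_1-p_2=2q$, and $p_3-p_4=6q$. With $\xi=x-y$, this gives
\[
 w_\alpha^\infty=\iint\phi_\alpha(x)^2\phi_\alpha(y)^2\,
 \frac{\cos(2q\cdot\xi)-\cos(4q\cdot\xi)}{|\xi|^2}\dd x\dd y.
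\]
The Fourier transform of $\phi_\alpha^2$ is supported in
$|k|\le2k_0/3<|q|/2$. Thus \eqref{eq:frullani} applies with two measures of mass
$\|\phi_\alpha\|_4^4=s^2\|\phi\|_4^4$, of which $\omega_1$ is supported in
$|k|\le\frac52|q|$ and $\omega_2$ in $|k|\ge\frac72|q|$. We get
\[
 w_\alpha^\infty\ge2\pi\log(7/5)\,s^2\|\phi\|_4^4\ge c\nu.
\]

It remains to check that $w_\alpha=w_\alpha^\infty+O(1)$. The fraction in the
integrand of $w_\alpha^\infty$ is $O(\nu)$, and $\phi$ decays rapidly. So
restricting the integral to $\Omega^2$ changes it by $O(1)$. Rapid decay also
gives $\|u_{i\alpha}-g_{i\alpha}\|_{C^1(\Omega)}\le C\nu^{-3}$, while
$\|g_{i\alpha}\|_{C^1}\le C\nu$. On $\Omega^2$ we have
$|(u\wedge u')(x,y)|\le C|x-y|\,\|u\|_{C^1}\|u'\|_{C^1}$. Replacing the
$g_{i\alpha}$ by the $u_{i\alpha}$ therefore also changes the integral by
$O(1)$.
\end{proof}

\end{document}
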